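\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Sz}{Szeg\H{o}}
\newcommand{\Nl}{\mathcal N}
\newcommand{\Gl}{\mathcal G}
\newcommand{\Cz}{\mathcal C}
\newcommand{\Dt}{\mathcal D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Sone}{\mathbb S^1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Finite-time turbulent blow-up in\\[2mm] weighted cubic \Sz{} equations}\\[8mm]
{\bf ABSTRACT}
\end{center}

\noindent Biasi and Evnin proposed the resonant systems with couplings $[(n+1)(m+1)(k+1)(l+1)]^G$ as simple models of finite-time turbulent blow-up, on the basis of simulations at $G=1/2$ and $G=1$. We prove that smooth solutions blow up in finite time for every $G\ge1/2$. For $G>1/2$ we construct solutions that form a square-root singularity at a quantized rate. Their spectrum approaches the power law $n^{-G-3/2}$, which at $G=1$ is the one found numerically. For $G=1/2$ we show that the local intensity obeys a Burgers equation with a subcritical force, and we prove stable blow-up, with its exact rate, from explicit two-mode data. This second result also covers the truncated system and all the $\beta$-deformations. The proofs use neither integrability nor finite-dimensional invariant manifolds.

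\section{Introduction}

How fast can a Hamiltonian wave equation move energy to high frequencies? The question is usually posed in terms of the growth of Sobolev norms \cite{Bourgain}. For the cubic Schr\"odinger equation on the two-torus, arbitrarily large growth was obtained in \cite{CKSTT}, and unbounded orbits have recently been constructed for this equation and for the half-wave equation \cite{Chen}. Those cascades take infinite time. A cascade that reaches infinite frequency in {\em finite} time is seen numerically in the resonant approximation to gravitational dynamics in Anti-de Sitter space \cite{BMR}, where it is tied to the formation of black holes \cite{BR}.

The simplest resonant system is the cubic \Sz{} equation of G\'erard and Grellier \cite{GG}, in which all mode couplings equal 1. It is turbulent, as are its integrable deformations \cite{Xu,BE}, but their Sobolev norms grow at most exponentially. Looking for a simple model with finite-time blow-up, Biasi and Evnin \cite{BE} ended their paper with the couplings
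\begin{equation}\label{C}
C_{nmkl}=(n+1)^G(m+1)^G(k+1)^G(l+1)^G,\qquad G>0.
\end{equation}
We call the resulting system the {\em weighted \Sz{} equation}. They simulated the cases $G=1/2$ and $G=1$, observed spectra $n^{-\gamma}e^{-\rho(t)n}$ with $\rho$ vanishing in finite time and with $\gamma=2$ and $\gamma=5/2$ respectively, and asked for an analytic explanation.

Finite-time blow-up has since been proved for other resonant systems, first by Biasi \cite{Biasi}, then by Biasi and G\'erard \cite{BG}, and recently for mostly random couplings \cite{BCEI}. In these works the couplings are designed so that the flow has an explicit three-dimensional invariant manifold, and the singular solutions lie on it. The blow-up solutions of the Calogero--Sutherland derivative Schr\"odinger equation in \cite{CL} also rest on exact solvability. No such structure is known for \eqref{C}, and to our knowledge blow-up has not been proved there for any value of $G$.

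We show that {\em for every $G\ge1/2$ the weighted \Sz{} equation has smooth solutions whose $H^{G+1}$ norm tends to infinity in finite time}. Two different mechanisms are at work. For $G>1/2$ the square of the natural unknown is much more regular than the unknown itself. A simple zero of this square can be steered onto the unit circle, and this produces the exponent $\gamma=G+3/2$ (Theorem~\ref{thm:root}). For $G=1/2$ the singularity is a shock, and it is stable (Theorem~\ref{thm:shock}). We do not treat $G<1/2$, nor the particular initial data simulated in \cite{BE}.

For $G>1/2$ the equation is dispersive, with a dispersion that degenerates where the solution vanishes. Such equations may be ill-posed for data that vanish somewhere \cite{JO}. Our solutions start where the Cauchy problem is well-posed and reach the degeneracy dynamically. Several of our tools are familiar. Energies built from time derivatives appear in \cite{PTV}, the topological selection of unstable parameters is used as in \cite{CMM}, and quantized rates are known from type II blow-up \cite{RS,MRR}. Shock formation for linear nonlocal perturbations of the Burgers equation was established in \cite{SW,Yang,OP}; see also \cite{BSV}. Our perturbation is nonlinear, and we give a separate proof.

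Section~\ref{sec:review} sets up the equation and its local theory. Section~\ref{sec:root} treats $G>1/2$, and section~\ref{sec:shock} treats $G=1/2$ together with its deformations. Open questions are collected in section~\ref{sec:disc}.

\section{Brief review of the weighted \Sz{} equation}\label{sec:review}

\subsection{Mode space and position space}

A cubic resonant system has the form
\begin{equation}\label{res}
i\dot\alpha_n=\sum_{\substack{m,k,l\ge0\\ n+m=k+l}}C_{nmkl}\,\bar\alpha_m\alpha_k\alpha_l,\qquad n\ge0 .
\end{equation}
Put $u=\sum\alpha_nz^n$ with $z=e^{ix}$. Let $D=-i\partial_x$, $\Lambda=1+D$ and $\|u\|_{H^s}=\|\Lambda^su\|_{2}$, and let $\Pi$ be the projector on nonnegative Fourier modes. For the couplings \eqref{C}, the function $w=\Lambda^Gu$ satisfies
\begin{equation}\label{W}
i\partial_tw=\Lambda^\sigma\Pi\,\Nl(w),\qquad \Nl(w)=|w|^2w,\qquad \sigma=2G .
\end{equation}
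The norms $\|u\|_{2}$, $\|u\|_{H^{1/2}}$ and $\|w\|_{4}$ are conserved. If $w$ is a solution, so is $\lambda w(|\lambda|^2t)$ for $\lambda\in\C$. Thus any blow-up solution gives others with arbitrarily small data.

A subscript $+$ on a function space means that the negative modes vanish. Such functions are identified with their holomorphic extensions to the unit disk. The notations $h(0)$, $h(1)$ and $h'$ refer to the variable $z$, and {\em zero-free} means without zeros in the closed disk. We write $T_bh=\Pi(bh)$ and $\langle f,g\rangle=\Re\int f\bar g\,\frac{dx}{2\pi}$. If $b\in L^p_+$ with $p>1$ and $g$ is bounded, then
\begin{equation}\label{Toep}
T_{\bar b}\,\Pi g=\Pi(\bar bg).
\end{equation}
Finally, $\Cz^\gamma=B^\gamma_{\infty,\infty}$ is the H\"older--Zygmund space. Functions in $\Cz^\gamma_+$, $\gamma>0$, have the same regularity on the closed disk.

\subsection{Time derivatives and smooth solutions}

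Write $w_j=\partial_t^jw$ and $\Nl_j=\partial_t^j\Nl(w)$. We regard $\Nl_j$ as a polynomial in $w_0,\dots,w_j$ and their conjugates, made of monomials $w_aw_b\bar w_c$ with $a+b+c=j$. For $k\ge1$,
\[
\Nl_k=Lw_k+M_k,\qquad Lh=2|w|^2h+w^2\bar h,
\]
where $M_k$ involves only indices below $k$. Pointwise, $L$ is a real symmetric operator with $|w|^2\le L\le3|w|^2$. Since $i\Lambda^{-\sigma}w_{k+1}=\Pi\Nl_k$, we have $\langle\Nl_k,w_{k+1}\rangle=0$. Therefore
\begin{equation}\label{energy}
\mathcal E_k=\tfrac12\langle Lw_k,w_k\rangle+\langle M_k,w_k\rangle
\quad\text{satisfies}\quad
\dot{\mathcal E}_k=\tfrac12\langle L_tw_k,w_k\rangle+\langle\partial_tM_k,w_k\rangle .
\end{equation}
Neither $\Lambda$ nor $\Pi$ appears in this identity. It leads to the following statement, proved in appendix A.

\begin{proposition}\label{prop:lwp}
Let $\sigma>1$. Each zero-free datum in $C^\infty_+$ generates a maximal smooth zero-free solution of \eqref{W}. It is unique among all smooth solutions and depends continuously on the datum in $C^\infty_+$. It can be continued as long as $1/\min|w|$ and $\|w_j\|_2$, $j\le2$, stay bounded.
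\end{proposition}

\section{Square-root blow-up for $G>1/2$}\label{sec:root}

\begin{theorem}\label{thm:root}
Let $G>1/2$. There is $\eta>0$ such that, for every sufficiently large integer $m$, equation \eqref{W} has a smooth zero-free solution on a finite interval $[0,T)$ with the following properties.
\begin{itemize}
\item It decomposes as
\begin{equation}\label{profile}
w(t,z)=A(t)\sqrt{1-p(t)z}+v(t,z),\qquad \sup_{t<T}\|v(t)\|_{H^{1+\eta}}<\infty,
\end{equation}
where $|p(t)|<1$. As $t\to T$, $A(t)$ has a nonzero limit and $1-p(t)\sim\eps(T-t)^m$ for some $\eps>0$.
\item The norms $\|u(t)\|_{H^s}$ are bounded for $s<G+1$, while as $t\to T$
\begin{equation}\label{rates}
\|u(t)\|_{H^{G+1}}^2\asymp\log\frac1{T-t},\qquad
\|u(t)\|_{H^s}\gtrsim(T-t)^{-m(s-G-1)}\quad(s>G+1).
\end{equation}
\end{itemize}
\end{theorem}

\noindent Some comments may help before the proof.
\begin{itemize}
\item The first term of \eqref{profile} contributes $-\frac{A}{2\sqrt\pi}\,n^{-G-3/2}p^n(1+O(1/n))$ to $\alpha_n$. This is the form fitted in \cite{BE}, with $\gamma=5/2$ at $G=1$.
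\item The proof rests on one identity. Put $F=w^2$, so that $\Pi\Nl(w)=T_{\bar w}F$. If $w$ is zero-free, \eqref{Toep} shows that \eqref{W} is equivalent to
\begin{equation}\label{Feq}
F=T_{1/\bar w}\,\Lambda^{-\sigma}\Big(\frac{i\partial_tF}{2w}\Big).
\end{equation}
Near a simple zero of $F$, each factor $1/w$ costs half a derivative. So the right-hand side gains $\sigma-1>0$ derivatives, however close the zero is to the circle.
\item We first turn this gain into an estimate (section~\ref{ss:ell}). We then solve the equation to high order in time at a singular state (section~\ref{ss:jets}) and perturb that state into smooth data (section~\ref{ss:data}). Finally we propagate bounds on time derivatives and select the data for which the zero reaches the circle (sections~\ref{ss:energy} and~\ref{ss:end}).
\end{itemize}

Fix an integer $\ell\ge5$ such that $\eta=1/(2\ell)\le(\sigma-1)/10$, and an integer $m>(\ell+2)/\eta$. Set
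\[
K=m+1+\ell,\qquad \gamma_j=1+3\eta-\frac jm,\qquad \frac1{p_j}=\eta\max(j-m-1,0)\qquad(0\le j\le K).
\]
Then $K+1<(1+\eta)m$, $0<\gamma_j<3/2$, $\gamma_1>1$ and $p_K=2$.

\subsection{The equation for $w^2$}\label{ss:ell}

A {\em jet} is a tuple $(F_0,\dots,F_K)$ in $L^2_+$ such that $F_0$ has no zeros in the open disk. Given a jet, let $w_j$ and $b_j$ be the $j$-th derivatives at $t=0$ of $(\sum F_lt^l/l!)^{1/2}$ and of its reciprocal. Differentiating \eqref{Feq} in time gives
\begin{equation}\label{hier}
F_j=\Gl_j:=\sum_{a=0}^j\binom ja\,T_{\bar b_a}\Lambda^{-\sigma}(iw_{j+1-a}),\qquad 0\le j<K.
\end{equation}
Conversely, suppose that a smooth jet with zero-free $F_0$ solves \eqref{hier}. Applying $T_{\bar w}$ as a formal series in $t$ gives $iw_{j+1}=\Lambda^\sigma\Pi\Nl_j$ for $j<K$. The $w_j$ are then the initial time derivatives of the solution with datum $w_0$.

To define $\Gl_j$ for singular jets, take $\chi\in C_c^\infty(-4,4)$ equal to 1 on $[-2,2]$. Put $\psi_1(n)=\chi(2n)$, and $\psi_N(n)=\chi(2n/N)-\chi(4n/N)$ for $N=2,4,8,\dots$ We interpret
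\begin{equation}\label{dyadic}
T_{\bar b}\Lambda^{-\sigma}h=\sum_N\Pi\Big(\overline{\chi(D/N)b}\;\psi_N(D)\Lambda^{-\sigma}h\Big),
\end{equation}
which is the usual meaning when $b\in L^p_+$, $p>1$, and $h\in L^\infty_+$. Accordingly $\Gl_j=\sum_N\Gl_{j,N}$. Each $\Gl_{j,N}$ is a polynomial of degree at most $2N$, and is a smooth function of finitely many Taylor coefficients of the jet at $z=0$.

Let $0\le\rho\le1$ and $d(z)=\rho+|1-z|$. We call a jet {\em $(\rho,B)$-admissible} if
\begin{equation}\label{adm}
|F_0|\ge B^{-1}d,\qquad |F_j|\le Bd^{1-j/m}\quad(j\le m),\qquad \|F_j\|_{p_j}\le B\quad(j>m),
\end{equation}
the pointwise bounds holding in the disk.

\begin{proposition}\label{prop:ell}
For an admissible jet, with constants independent of $\rho$,
\begin{equation}\label{point}
|w_j|\lesssim d^{1/2-j/m}R_j,\qquad |b_j|\lesssim d^{-1/2-j/m}R_j,\qquad R_j=1+\sum_{m<l\le j}|F_l| .
\end{equation}
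These bounds use \eqref{adm} only up to the index $j$. Moreover, for $j<K$,
\begin{equation}\label{gain}
\|\Gl_{j,N}\|_{p_j}\lesssim N^{-\gamma_j-4\eta},
\end{equation}
so $\Gl_j$ is bounded in $B^{\gamma_j+4\eta}_{p_j,\infty}$. If also $\|F_l\|_\infty\le B$ for all $l>m$, then \eqref{gain} holds in $L^\infty$.
\end{proposition}

\begin{proof}
The ratios $w_j/w_0$ and $b_j/b_0$ are linear combinations of products $\prod_iF_{l_i}/F_0$ with $\sum l_i=j$. A factor with $l\le m$ is $O(d^{-l/m})$. A factor with $l>m$ is $O(d^{-l/m}|F_l|)$, and there is at most one of these because $K<2m$. This proves \eqref{point}.

Consider the $N$-th term of \eqref{dyadic} with $b=b_a$ and $h=iw_{j+1-a}$, and put $r=e^{-1/N}$. The functions $\chi(D/N)b$ and $N^\sigma\psi_N(D)\Lambda^{-\sigma}h$ are obtained from $b(re^{ix})$ and $h(re^{ix})$ by multipliers that are uniformly smooth, compactly supported functions of $n/N$. Their kernels are therefore $O(N(1+N|x|)^{-8})$. We also have
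\[
d(re^{ix})\asymp d_N(x):=\rho+N^{-1}+|x|,\qquad \big(d_N(y)/d_N(x)\big)^{\pm1}\le1+N|x-y| .
\]
So the weights in \eqref{point} can be taken out of the convolutions. One of the indices $a$ and $j+1-a$ is at most $m$, and the corresponding $R$ equals 1. The product inside $\Pi$ is thus bounded by
\[
CN^{-\sigma}d_N^{-(j+1)/m}\;\big[N(1+N|\cdot|)^{-2}\big]*R_{j+1}(r\,\cdot).
\]
Its $L^{p_{j+1}}$ norm is $O(N^{(j+1)/m-\sigma})$. On trigonometric polynomials of degree $O(N)$, the projector $\Pi$ costs at most $C\log 2N$, and passing from $L^{p_{j+1}}$ to $L^{p_j}$ costs at most $CN^\eta$ by Bernstein's inequality. Since $\sigma\ge1+10\eta$ and $1/m\le\eta$, we obtain \eqref{gain}. If $R_{j+1}$ is bounded, the same argument works in $L^\infty$.
\end{proof}

\subsection{Singular jets}\label{ss:jets}

We need a state with a square-root zero at $z=1$ that stays in place to order $K$ in time. We also need the freedom to add small constant sources.

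\begin{proposition}\label{prop:jets}
For $\mu$ near $0$ in $\C^K$, there are a zero-free $\varphi\in C^\infty_+$ and functions $w_1,\dots,w_K\in H^3_+$, all depending smoothly on $\mu$, with the following properties. The functions $w_j,w_j',w_j''$ vanish at $z=1$ for $j\ge1$, and with $w_0=(1-z)^{1/2}\varphi$,
\begin{equation}\label{source}
iw_{j+1}=\Lambda^\sigma\Pi\Nl_j+\mu_j,\qquad 0\le j<K.
\end{equation}
\end{proposition}

\begin{proof}
The obstruction is the nonlocal influence of the rest of the circle on the point $z=1$. We cancel it by placing oscillating bumps elsewhere. Call a zero of a map {\em regular} if the differential there is onto. Regular zeros persist under $C^1$-small perturbations.

{\em Step 1: reduction to finitely many equations.} Choose integers $s_1>\dots>s_K=3$ with $s_j-s_{j+1}\ge\sigma$. Let $J_sh=(D^lh|_{x=0})_{l<s}\in\C^s$, and let $J_s^{-1}$ be the inverse of $J_s$ on polynomials in $z$ of degree less than $s$. The space $H^s_0=\{h\in H^s(\Sone):J_sh=0\}$ is an algebra. By Hardy's inequality, it is preserved by multiplication by $(1-z)^{1/2}$ and by its conjugate. Given $\varphi\in C^\infty_+$, put $w_0=(1-z)^{1/2}\varphi$ and define recursively
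\begin{equation}\label{rec}
\Phi_j=J_{s_{j+1}}\Lambda^\sigma\Pi\Nl_j,\qquad iw_{j+1}=\Lambda^\sigma\Pi\Nl_j-J_{s_{j+1}}^{-1}\Phi_j .
\end{equation}
This makes sense and gives $w_j\in H_0^{s_j}$ for $j\ge1$. Indeed, $\Nl_j\in H_0^{s_j}$ for $j\ge1$. For $j=0$, \eqref{Toep} gives
\begin{equation}\label{smooth0}
\Pi\Nl\big((1-z)^{1/2}\varphi\big)=T_{(1-\bar z)^{1/2}}\Pi\big((1-z)|\varphi|^2\varphi\big).
\end{equation}
The right-hand side is smooth and depends continuously on $\varphi\in C^\infty$, even if $\varphi$ is not holomorphic, because $T_{(1-\bar z)^{1/2}}$ only lowers frequencies.

Each $\Phi_j$ is a homogeneous real polynomial in $\varphi$ of degree $2j+3$. It suffices to find a finite-dimensional linear space on which $\Phi=(\Phi_j)_{j<K}$ has a regular zero at a zero-free $\varphi$. We can then solve $\Phi_j=(-\mu_j,0,\dots,0)$, and \eqref{rec} becomes \eqref{source}. We shall take two limits of such polynomial maps. Since the degrees are fixed, pointwise convergence implies local $C^1$ convergence.

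For $h$ supported away from $x=0$, the $l$-th component of $J_s\Lambda^\sigma\Pi h$ is $\int k_lh\,\frac{dx}{2\pi}$, where
\[
k_l(x)=\sum_{n\ge0}n^l(n+1)^\sigma e^{-inx}
\]
is a distribution that is smooth for $x\ne0$. The $k_l$ are linearly independent on $\{x\neq0\}$. Indeed, a distribution supported at $0$ has Fourier coefficients polynomial in $n$, and these cannot vanish on a half-line unless they all vanish.

{\em Step 2: fast oscillations.} For a polynomial $Y(e^{i\theta})$, compute the formal time derivatives of the solution of $i\partial_tY=D_\theta^\sigma\Pi\Nl(Y)$, and let $\omega_j(Y)$ be the mean of $\Nl_j$ over $\theta$. Then $\omega_j(\lambda Y)=|\lambda|^{2j+2}\lambda\,\omega_j(Y)$, $\omega_0(1)=1$, and $\omega_j(1)=0$ for $j\ge1$.

Take $Y=1+V$ with $V(z)=\kappa(z+e^{i\pi/4}z^2)$ and $\kappa>0$ small. The zero mode of $Y$ does not move, so the imaginary part of the mean of $\Nl(Y)$ is that of $|V|^2V$. To first order in $\kappa$, the mode $k\geq1$ rotates with frequency $2k^\sigma$. Hence
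\[
\Im\omega_j(1+V)=\kappa^3\,\Im\big((i\Omega)^je^{-i\pi/4}\big)+O(\kappa^4),\qquad \Omega=2(2^\sigma-2)\ne0 .
\]
Fix $\kappa<1/4$ such that $\omega_j(1+V)\ne0$ for all $j<K$.

Let $a\in C^\infty(\Sone;[0,1])$ vanish near $x=0$. For $\phi\in C^\infty_+$, put $W=(1-z)^{1/2}\phi$ and
\[
\varphi^{(n)}=\phi\cdot\big(1+\Pi(aV(z^n))\big).
\]
The projector changes $aV(z^n)$ by $O(n^{-\infty})$ in $C^\infty$, so the second factor is zero-free for large $n$. We claim that, as $n\to\infty$,
\begin{equation}\label{lim1}
\begin{aligned}
\Phi_{0,l}(\varphi^{(n)})&\to\Phi_{0,l}(\phi)+\int k_l\,|W|^2W\,\big(\omega_0(1+a(x)V)-1\big)\frac{dx}{2\pi},\\
n^{-\sigma j}\Phi_{j,l}(\varphi^{(n)})&\to\int k_l\,|W|^{2j+2}W\,\omega_j(1+a(x)V)\frac{dx}{2\pi}\qquad(j\ge1).
\end{aligned}
\end{equation}
Say that a sequence has {\em profile} $\sum_kh_k(x)e^{ik\theta}$ in $H^s$ if it equals $\sum_kh_k^{(n)}e^{iknx}+e^{(n)}$, where the sum runs over a fixed finite set, $h_k^{(n)}\to h_k$ in $C^\infty$ with supports in a fixed compact subset of $\{x\ne0\}$, and $e^{(n)}\to0$ in $H^s$ and in $C^\infty_{\rm loc}(\{x\ne0\})$.

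The operator $n^{-\sigma}\Lambda^\sigma\Pi$ acts on profiles as $D_\theta^\sigma\Pi$, with $s$ replaced by $s-\sigma$. To see this for $k>0$, expand the multiplier $(k+\Lambda/n)^\sigma$ acting on $h_k^{(n)}$ in powers of $1/n$. The terms are differential operators, so the result tends to $k^\sigma h_k$ and is $O(n^{-\infty})$ outside the original support. The terms with $k\le0$ tend to zero in $C^\infty$. The remainder $e^{(n)}$ is handled by the pseudolocality of $\Lambda^\sigma\Pi$.

Now $w_0=\widetilde W+aWV(z^n)$, where $\widetilde W/(1-z)^{1/2}\to\phi$ in $C^\infty$. The sequence $\Nl_0-\Nl(\widetilde W)$ has profile $\Nl(W(1+aV))-\Nl(W)$, and $\Pi\Nl(\widetilde W)$ converges in $C^\infty$ by \eqref{smooth0}. Only the harmonic $k=0$ survives integration against $k_l$, which gives the first line of \eqref{lim1}. We continue by induction on $j\ge1$. The sequences $n^{-\sigma j}w_j$ and $n^{-\sigma j}\Nl_j$ have profiles in $H^{s_j}$, given by the formal time derivatives for $Y=W(x)(1+a(x)V)$. Here we use that profiles multiply, the remainders lying in $H_0^{s_j}$, and that the correction $J^{-1}_{s_j}\Phi_{j-1}=O(n^{\sigma(j-1)})$ in \eqref{rec} is of lower order. Integrating against $k_l$ proves \eqref{lim1}.

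{\em Step 3: concentration.} Take distinct points $z_i=e^{ix_i}\ne1$, $1\le i\le I$, and let $a=1$ near them. Choose
\[
\phi=\frac{e^{g(z)}P(z)}{\prod_i(1-r\bar z_iz)},\qquad r<1,
\]
where $g$ is a fixed polynomial and $P$ ranges over polynomials of degree less than $I$. As $r\to1$, we have $(1-r)W\to c_i/(1-iy)$ at $x=x_i+(1-r)y$. The map $P\mapsto c=(c_i)$ is a linear isomorphism onto $\C^I$. By the choice of $g$, the polynomial $P=1$ can be made to correspond to any given $c$ with nonzero entries. Multiplied by $(1-r)^{2j+2}$, the limits in \eqref{lim1} converge to
\begin{equation}\label{lim2}
\frac{\omega_j(1+V)}{2\pi}\int_\R\frac{dy}{(1+y^2)^{j+2}}\;\Gamma_{j,l}(c),\qquad
\Gamma_{j,l}(c)=\sum_ik_l(x_i)\,|c_i|^{2j+2}c_i .
\end{equation}
This follows from dominated convergence. For $j=0$ we also use that a neighborhood of $x=0$ gives a bounded contribution to $\Phi_0(\phi)$, as in \eqref{smooth0}.

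{\em Step 4: the limiting equations.} Let $M$ be the number of pairs $(j,l)$. By the independence of the $k_l$, the vectors $(k_l(x)|c|^{2j+2}c)_{j,l}$ with $x\ne0$ and $c\in\C\setminus\{0\}$ span $\C^M$ over $\R$. Choose $2M$ pairs $(x_i,c_i)$ giving a real basis, and add the $2M$ pairs $(x_i,-c_i)$. Then $\Gamma(c)=0$. This zero is regular, since the derivatives in $\arg c_i$ are the basis vectors multiplied by the imaginary unit. It persists when the points $x_i$ are moved slightly so as to become distinct.

The factors in front of $\Gamma_{j,l}$ in \eqref{lim2} are nonzero. Taking first $r$ close to 1 and then $n$ large, we obtain a regular zero of $P\mapsto\Phi(\varphi^{(n)})$ with $P$ close to 1. There $\varphi^{(n)}$ is zero-free.
\end{proof}

\subsection{Smooth initial data}\label{ss:data}

Let $X_j$ be the closure of the polynomials in $\Cz_+^{\gamma_j}$, and let $X_j^0$ be the subspace of functions vanishing at $z=1$. Put $X^0=\prod_{j\le K}X_j^0$. Proposition~\ref{prop:jets} gives a smooth family $f^\mu\in X^0$, with $f_j^\mu=\sum_a\binom jaw_aw_{j-a}$. We write $f^*$ for its value at $\mu=0$, so that $f_0^*=(1-z)\varphi^2$.

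For $f_0\in X_0^0$, put $c=-f_0'(1)$. There is $r_0\in(0,1)$ such that
\begin{equation}\label{lower}
\|f_0-f_0^*\|_{X_0}\le r_0,\quad |\xi_0|\le r_0,\quad|\Im\xi_0|\le\Re\xi_0
\ \Longrightarrow\ 
|c|\asymp1,\quad |c\xi_0+f_0|\asymp|\xi_0|+|1-z|
\end{equation}
on the closed disk. Near $z=1$ this holds because $f_0=c(1-z)(1+O(|1-z|^{3\eta}))$ and $\Re(1-z)\ge0$. Elsewhere it holds because $\varphi$ is zero-free. Define the parameter set
\[
Z=\big\{\xi\in\C^{m+1}:\ |\xi_0|\le r_0,\ |\Im\xi_0|\le\Re\xi_0,\ |\xi_j|\le|\xi_0|^{1-j/m}\ (j<m),\ |\xi_m|\le1\big\}.
\]
To $\xi\in Z$ and $f\in X^0$ with $\|f-f^*\|\le r_0$, we associate the jet
\begin{equation}\label{ansatz}
F_j=c\,\xi_j+f_j\quad(j\le m),\qquad F_j=f_j\quad(j>m).
\end{equation}
By \eqref{lower} it is $(|\xi_0|,B)$-admissible with a fixed $B$, and all its entries are uniformly bounded.

\begin{proposition}\label{prop:data}
On a neighborhood of $0$ in $Z$ there is a continuous map $\xi\mapsto f\in X^0$, with $\|f-f^*\|\le r_0/2$, such that the jet \eqref{ansatz} solves \eqref{hier}. Where $\xi_0\ne0$, this jet is smooth and depends continuously on $\xi$ in $C^\infty_+$.
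\end{proposition}

\begin{proof}
Let $\Psi(f,\xi)=(F_j-\Gl_j)_{j<K}\in\prod_{j<K}X_j$. The functions $w_a$ and $b_a$ are holomorphic in $f$. By Cauchy's estimate, their differentials in $f$ satisfy \eqref{point}, with $R_j$ replaced by 1, on the ball of radius $r_0/2$. The proof of \eqref{gain} then shows that $\sum_N\Gl_{j,N}$ and the series of its differentials converge in norm, uniformly in $(f,\xi)$. Thus $\Psi$ and $D_f\Psi$ are jointly continuous. Also $D_f\Gl_j$ is compact, being a limit of operators of finite rank.

Let $\mathcal A=D_f\Psi(f^*,0)$, a real-linear operator. Its restriction to $\prod_{j<K}X_j^0$ is an inclusion of finite codimension plus a compact operator, so it is Fredholm. In particular $\mathcal A$ has closed range. We show that the range is dense.

By \eqref{source}, \eqref{Toep} and the Leibniz rule,
\[
\Psi_j(f^\mu,0)=-\sum_{a=0}^j\binom ja\,\overline{b_a(0)}\,\mu_{j-a}.
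\]
Hence $\Psi(f^*,0)=0$. Since $b_0(0)\ne0$, the range of $\mathcal A$ contains all tuples of constants. Next, let $P$ be a polynomial with $P(1)=0$, and vary $f_{j+1}$ in the direction $-2iw_0P$. This direction lies in $\Cz_+^{3/2}$ and vanishes at 1, so it belongs to $X^0_{j+1}$. The components of $\Psi$ with index below $j$ do not change, and $\Psi_j$ changes by $-T_{\bar b_0}\Lambda^{-\sigma}P$. The operator $T_{\bar b_0}\Lambda^{-\sigma}$ is triangular with nonzero diagonal. It is therefore a bijection of the polynomials which preserves the constants. Descending induction on $j$ now shows that the range contains all tuples supported in the components $j,\dots,K-1$. So $\mathcal A$ is onto.

Polynomials are dense in $X_K^0$. Hence $\mathcal A$ remains onto when the variation of $f_K$ is restricted to a suitable finite-dimensional space $E$ of polynomials, and it then has finite-dimensional kernel. Write $f_K=g+e$ with $e\in E$, and apply the implicit function theorem on a complement of this kernel, with $(g,\xi)$ near $(f_K^*,0)$ as a continuous parameter. Fixing a polynomial $g\in X_K^0$ close to $f_K^*$ gives the required map. For this map $F_K$ is a polynomial of bounded degree.

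If $\xi_0\ne0$, then $F_0$ is zero-free. Suppose that all $F_j$ belong to $\Cz^\gamma$ for some $\gamma>0$. Then so do $w_a$ and $b_a$, whence $\|\Gl_{j,N}\|_\infty\lesssim N^{-\gamma-\sigma}\log 2N$ and $F_j\in\Cz^{\gamma+1}$. Iteration gives bounds in $C^\infty$ that are locally uniform in $\xi$. Continuity follows by interpolation.
\end{proof}

\subsection{The energy estimate}\label{ss:energy}

We place the blow-up at $t=0$ and set $\rho(t)=\eps(-t)^m$. Fix $\eps>0$ so small that $m!\,\eps^{1/m}\le1/2$ and that $(0,\dots,0,\rho^{(m)})$ lies in the interior, relative to $Z$, of the neighborhood in Proposition~\ref{prop:data}. For a smooth zero-free solution, let $F_j=\partial_t^j(w^2)$ and
\[
c(t)=-F'(t,1),\qquad \xi_j(t)=\frac{F_j(t,1)}{c(t)},\qquad
P_l(t)=\sum_{j=l}^m\big(\xi_j-\rho^{(j)}\big)\frac{(-t)^{j-l}}{(j-l)!}\quad(0\le l\le m).
\]
The last relation is inverted by
\begin{equation}\label{invert}
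\xi_j-\rho^{(j)}=\sum_{l=j}^mP_l\,\frac{t^{l-j}}{(l-j)!}.
\end{equation}
Let $\delta>0$ be small, and let $y$ belong to the closed unit polydisk in $\C^{m+1}$. Prescribe
\begin{equation}\label{start}
P_l(-\delta)=y_l\,\delta^{m-l+1/2}.
\end{equation}
By \eqref{invert}, the corresponding $\xi$ lies in the domain of Proposition~\ref{prop:data} and has $\xi_0\ne0$. We solve \eqref{W} from $t=-\delta$ with the datum $\sqrt{F_0}$ given by that proposition. Its time derivatives are described by \eqref{ansatz}, so \eqref{start} does hold. Below, constants may depend on $\eps$ but not on $\delta$ or $y$.

Let $Y_j=\Cz^{\gamma_j}$ for $j\le m+1$ and $Y_j=L^{p_j}$ for larger $j$. We work on an interval $[-\delta,t_1]$, with $t_1<0$, on which
\begin{align}
|P_l(t)|&\le|t|^{m-l+1/2}&&(0\le l\le m),\label{H1}\\
\|F_j(t)-F_j(-\delta)\|_{Y_j}&\le r_1&&(0\le j<K).\label{H2}
\end{align}
The constant $r_1>0$ is fixed so that \eqref{H2} keeps $F-F(1)$ within distance $r_0$ of $f_0^*$. By \eqref{invert},
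\begin{equation}\label{xi}
\xi_j=\rho^{(j)}+O(|t|^{m-j+1/2}),\qquad j\le m.
\end{equation}
Together with \eqref{lower} and \eqref{H2}, this shows that \eqref{adm} holds with $d=\rho(t)+|1-z|$ for all indices up to $K-1$. The next proposition supplies the index $K$.

\begin{proposition}\label{prop:energy}
If $\delta$ is small, \eqref{H1} and \eqref{H2} imply $\|F_K(t)\|_2\le C$ on $[-\delta,t_1]$.
\end{proposition}

\begin{proof}
Put $Q=\|ww_K\|_2^2$. We have $\partial_tM_K=KL_tw_K+M'$, where $M'$ is a sum of cubic monomials whose indices are at most $K-1$ and add up to $K+1$. In each monomial of $M_K$ or $M'$, at most one index exceeds $m$. So \eqref{point} gives
\[
\frac{|M_K|+|M'|}{|w|}+|F_K-2ww_K|\lesssim d^{1-(K+1)/m}R_{K-1}.
\]
The right-hand side is bounded in $L^2$. Indeed, its first factor is bounded in $L^{1/\eta}$ because $(K+1)/m<1+\eta$, and $1/p_{K-1}=1/2-\eta$. It follows that $Q(-\delta)\lesssim1$, that $\mathcal E_K+C_0\asymp Q+1$ for a suitable constant $C_0$, and by \eqref{energy} that
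\begin{equation}\label{Edot}
\dot{\mathcal E}_K\le(K+\tfrac12)\langle L_tw_K,w_K\rangle+CQ^{1/2}.
\end{equation}
Here
\begin{equation}\label{Lt}
\langle L_tw_K,w_K\rangle=2\int\Re\Big(\frac{F_1}F\Big)|ww_K|^2\frac{dx}{2\pi}+\Re\int F_1\bar w_K^2\,\frac{dx}{2\pi}.
\end{equation}
The ratio $|F_1/F|$ reaches the nonintegrable size $1/|t|$, so both terms need some structure.

In the first term, the large part has a good sign. By \eqref{xi} and \eqref{H2}, and since $\gamma_1>1$,
\[
F=c\,(\rho+1-z)+O\big(|t|^{1/2}\rho+d^{1+3\eta}\big),\qquad F_1=c\dot\rho+O\big(|t|^{-1/2}d\big).
\]
As $\Re(\rho+1-z)\ge0$ and $|F|\asymp d$, we get
\[
\Re(c/F)\ge-C(|t|^{1/2}+\rho^{3\eta})/\rho\ge-C'|t|^{1/2}/\rho .
\]
Since $\dot\rho=-m\rho/|t|$ is negative, this yields $\Re(F_1/F)\le C|t|^{-1/2}$.

In the second term, the large part cancels because $w_K$ is holomorphic. Write $F_1=F_1(1)+O(|1-z|)$. The error contributes $O(Q)$. The constant contributes at most $|F_1(1)|\,|w_K(0)|^2$, and $|w_K(0)|^2\le Q/|F(0)|\lesssim Q$.

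Thus \eqref{Edot} becomes $\dot{\mathcal E}_K\le C|t|^{-1/2}(\mathcal E_K+C_0)$. Gronwall's lemma bounds $Q$, and hence $\|F_K\|_2$.
\end{proof}

\subsection{Reaching the circle}\label{ss:end}

\begin{proof}[Proof of Theorem~\ref{thm:root}]
Under \eqref{H1} and \eqref{H2}, the full jet is now admissible with a fixed $B$. By \eqref{hier} and Proposition~\ref{prop:ell}, each $F_j(t)$ with $j<K$ stays in a fixed compact subset of $Y_j$. Also
\[
\|F_j(t)-F_j(-\delta)\|_2\le\delta\sup\|F_{j+1}\|_2\le C\delta .
\]
On a compact subset of $Y_j$, closeness in $L^2$ implies closeness in $Y_j$. So for small $\delta$, the bound \eqref{H2} improves to $r_1/2$. By Proposition~\ref{prop:lwp}, the solution exists and satisfies \eqref{H2} for as long as $t<0$ and \eqref{H1} holds.

We claim that \eqref{H1} holds on all of $[-\delta,0)$ for some $y$. From $\dot\xi_j=\xi_{j+1}-(\dot c/c)\xi_j$, we obtain
\[
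\dot P_l=\xi_{m+1}\frac{(-t)^{m-l}}{(m-l)!}-\frac{\dot c}c\big(P_l+\rho^{(l)}(0)\big).
\]
The quantities $\xi_{m+1}$ and $\dot c=-F_1'(1)$ are bounded by \eqref{H2}, and $\rho^{(l)}(0)=0$ for $l<m$. Hence $|\dot P_l|\le C|t|^{m-l}$. Put $y_l(t)=P_l(t)/|t|^{m-l+1/2}$. Whenever $|y_l(t)|=1$,
\[
\frac d{dt}|y_l|\ge\frac1{2|t|}-\frac C{|t|^{1/2}}>0
\]
if $\delta$ is small. So $y(t)$ crosses the boundary of the polydisk strictly outwards. If every solution left the polydisk before $t=0$, the exit point would depend continuously on $y$ and would equal $y$ on the boundary. This would be a retraction of the polydisk onto its boundary, which Brouwer's theorem forbids. The claim follows.

Consider a solution that never exits. Let
\[
w^\flat=\sqrt{c\,(\xi_0+1-z)}=A\sqrt{1-pz},\qquad p=\frac1{1+\xi_0},\qquad A^2=c\,(1+\xi_0),
\]
with the sign fixed by $w^\flat(1)=w(1)$. The assertions on $A$ and $p$ follow from \eqref{xi}, from $|c|\asymp1$ and from the bound on $\dot c$. Since $F$ is bounded in $\Cz_+^{1+3\eta}$,
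\[
w/w^\flat=1+O(d^{3\eta}),\qquad F'=-c+O(d^{3\eta}),\qquad |F''|\lesssim(1-|z|)^{3\eta-1}.
\]
Using $w''=F''/(2w)-(F')^2/(4w^3)$, we find that $v=w-w^\flat$ satisfies
\[
|v''|\lesssim(1-|z|)^{3\eta-1}|1-z|^{-1/2}.
\]
Parseval's identity on $|z|=e^{-1/N}$ gives $\sum_{N\le n<2N}|\hat v(n)|^2\lesssim N^{-2-6\eta}\log N$ for $N\ge2$. As $v$ is bounded, it is bounded in $H^{1+\eta}$.

Finally, $|\hat w^\flat(n)|\asymp(n+1)^{-3/2}|p|^n$ and $1-|p|\asymp|t|^m$. This gives the statements for $s\le G+1$. The modes $n\asymp|t|^{-m}$, on which $v$ is negligible, give the lower bound in \eqref{rates}. A shift of time, with $T=\delta$, ends the proof.
\end{proof}

\section{Stable blow-up at $G=1/2$ and the $\beta$-deformations}\label{sec:shock}

At $G=1/2$ the gain in \eqref{Feq} disappears and a different mechanism takes over. It is insensitive to the deformation introduced in \cite{BE}, in which the couplings with $nmkl\ne0$ are multiplied by $1-\beta$. Applied to \eqref{C} with $G=1/2$, this deformation gives
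\begin{equation}\label{beta}
i\partial_tw=\Lambda\mathcal R,\qquad \mathcal R=\Pi\Nl(w)-\beta\,\Pi_{>0}\Nl(f),\qquad f=w-\alpha_0,
\end{equation}
where $\Pi_{>0}$ keeps the strictly positive modes. The weighted \Sz{} equation is the case $\beta=0$, and its truncation is the case $\beta=1$. Equation \eqref{beta} is locally well-posed in $C^\infty_+$, and solutions persist while $\|w\|_{H^4}$ is bounded; see appendix A.

\begin{theorem}\label{thm:shock}
Let $\beta\in\R$. There is $\eps_0>0$ such that the following holds for all $\eps>0$ and integers $q\ge1$ with $\eps+1/(q\eps)\le\eps_0$. For every initial condition in a $C^\infty_+$ neighborhood of the two-mode datum $w=1+\eps z^q$:
\begin{itemize}
\item The solution of \eqref{beta} blows up at a time $T$ with $1/8\le q\eps T\le1$.
\item The function $w$ remains bounded, while
\[
\|u(t)\|_{H^{3/2}}\asymp(T-t)^{-1/4}\qquad\text{as }t\to T.
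\]
\end{itemize}
\end{theorem}

In this section $|h|_k=\|\partial_x^kh\|_2$, and constants may depend on $\beta$. Solutions that involve only multiples of the mode $q$ have the form $\widetilde w(qt,qx)$, where $\widetilde w$ solves
\begin{equation}\label{betaq}
i\partial_tw=(D+q^{-1})\mathcal R .
\end{equation}
The original equation is the case $q=1$.

\subsection{A Burgers equation for the intensity}

\begin{proposition}\label{prop:red}
There is $\kappa>0$ with the following property. Let $w$ be a smooth solution of \eqref{betaq} with $\|w-1\|_\infty\le\kappa$. Put $I=|w|^2-\beta|f|^2$ and $\Dt=\partial_t+2I\partial_x$. Then, for $1\le k\le4$ and uniformly in $q$,
\begin{equation}\label{red}
|f|_k\asymp|I|_k,\qquad \|\Dt w\|_\infty\lesssim|I|_1^2+q^{-1},\qquad |\Dt I|_k\lesssim\big(|I|_1^2+q^{-1}\big)|I|_k .
\end{equation}
\end{proposition}

\begin{proof}
We have $I=|\alpha_0|^2+2\Re(\bar\alpha_0f)+(1-\beta)|f|^2$. The last term has $|\cdot|_k$ seminorm $O(\kappa|f|_k)$, which gives the first claim.

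Let $\delta_hw=w(x+h)-w(x)$ and $d\varkappa=dh/(4\pi\sin^2(h/2))$. As a principal value, $|D|w=-\int\delta_hw\,d\varkappa$. Insert into this formula the expansion
\[
\delta_h\Nl(w)=2|w|^2\delta_hw+w^2\delta_h\bar w+\bar w(\delta_hw)^2+2w|\delta_hw|^2+|\delta_hw|^2\delta_hw .
\]
Since $w$ is holomorphic, $|D|w=Dw$, $|D|\bar w=-D\bar w$, and $\int(\delta_hw)^2d\varkappa=2w|D|w-|D|w^2=0$. With $2D\Pi=D+|D|$, we obtain
\[
D\Pi\Nl(w)=2|w|^2Dw-w\mathcal Q-\tfrac12\mathcal T,\qquad
\mathcal Q=\int|\delta_hw|^2d\varkappa,\quad \mathcal T=\int|\delta_hw|^2\delta_hw\,d\varkappa .
\]
The same identity holds for $f$, with the same $\mathcal Q$ and $\mathcal T$. So, with $g=w-\beta f$,
\[
\Dt w=ig\mathcal Q+\tfrac i2(1-\beta)\mathcal T-iq^{-1}\mathcal R .
\]
Now $\Dt I=2\Re(\bar g\,\Dt w)+2\beta\Re(\bar f\dot\alpha_0)$. The function $\mathcal Q$ is real, so it drops out:
\[
\Dt I=-(1-\beta)\Im(\bar g\mathcal T)+2q^{-1}\Im(\bar g\mathcal R)+2\beta\Re(\bar f\dot\alpha_0).
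\]
The embedding $H^1\subset B^{1/2}_{\infty,2}$ reads $\int\|\delta_hw\|_\infty^2\,d\varkappa\lesssim|f|_1^2$. With the product estimate $|ab|_k\lesssim\|a\|_\infty|b|_k+|a|_k\|b\|_\infty$, it gives
\[
\|\mathcal Q\|_\infty+\|\mathcal T\|_\infty\lesssim|f|_1^2,\qquad |\mathcal T|_k\lesssim|f|_1^2|f|_k .
\]
Also $|\mathcal R|_k\lesssim|f|_k$, $\|\mathcal R\|_\infty\lesssim1+|f|_1$ and $|\dot\alpha_0|\lesssim q^{-1}$. These bounds imply \eqref{red}.
\end{proof}

\subsection{Shock formation}

For a nonconstant smooth real function $U$ on the circle, write $U_k=\partial_x^kU$. Where $U_1<0$, put $y=-1/U_1$ and regard it locally as a function of $U$. Define
\[
\tau=\min y,\qquad \Sigma=\{U_1<0,\ y\le3\tau\},\qquad S=\frac{d^2y}{dU^2}=\frac{U_3}{U_1^4}-\frac{3U_2^2}{U_1^5}.
\]
We call $U$ {\em $M$-regular} if $\tau\le1$, if $\Sigma$ is a union of at most $M$ intervals on which $1/M\le S\le M$, and if
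\begin{equation}\label{Mreg}
|U|_1\le M\tau^{-1/4},\qquad |U|_3\le M\tau^{-7/2},\qquad |U|_4\le M\tau^{-31/6}.
\end{equation}

\begin{proposition}\label{prop:burgers}
For each $M\ge1$ there are $M'$ and $\nu_0>0$ with the following property. Let $U$ be a smooth solution on $[0,t_1)$ of
\[
\partial_tU+U\partial_xU=h,\qquad |h|_k\le\nu\,(1+|U|_1^2)\,|U|_k\quad(1\le k\le4).
\]
Assume that $U(0)$ is $M$-regular and that $\nu\,\tau(0)^{1/16}\le\nu_0$. Then $U(t)$ is $M'$-regular and $|U|_1\ge\tau^{-1/4}/M'$ for all $t<t_1$, and $|\dot\tau+1|\le1/2$ almost everywhere.
\end{proposition}

\begin{proof}
We assume \eqref{Mreg} with the constant $M'$, together with $\tau\le2$, and recover \eqref{Mreg} with a constant depending only on $M$. Constants multiplying $\nu$ may depend on $M'$, and $\nu_0$ is chosen last. We use the interpolation inequalities
\[
\|g_1\|_\infty\lesssim|g|_1^{3/4}|g|_3^{1/4},\qquad \|g_2\|_\infty\lesssim|g|_1^{1/4}|g|_3^{3/4},\qquad \|g_3\|_\infty\lesssim|g|_3^{1/2}|g|_4^{1/2},
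\]
where $g_k=\partial_x^kg$. Since $|h|_k\lesssim\nu\tau^{-1/2}|U|_k$, they give
\[
|U_2|\lesssim\tau^{-43/16},\quad |U_3|\lesssim\tau^{-13/3},\quad
|h_1|\lesssim\nu\tau^{-25/16},\quad |h_2|\lesssim\nu\tau^{-51/16},\quad |h_3|\lesssim\nu\tau^{-29/6}.
\]
With $\Dt=\partial_t+U\partial_x$, a direct computation shows that
\[
\Dt y=-1+y^2h_1,\qquad
\Dt S=\frac{h_3}{U_1^4}-\frac{6U_2h_2}{U_1^5}+\Big(\frac{15U_2^2}{U_1^6}-\frac{4U_3}{U_1^5}\Big)h_1 .
\]
Hence, where $0<y\le4\tau$,
\begin{equation}\label{yS}
\Dt y=-1+O(\nu\tau^{7/16}),\qquad \Dt S=O(\nu\tau^{-15/16}).
\end{equation}
In particular $\dot\tau=-1+O(\nu\tau^{7/16})$ almost everywhere. For small $\nu_0$ we therefore have $|\dot\tau+1|\le1/8$, and for $s<t$
\begin{equation}\label{factor}
\exp\int_s^t\frac{dt'}\tau\le2\,\frac{\tau(s)}{\tau(t)},\qquad \int_0^t\nu\tau^{-15/16}dt'\lesssim\nu_0 .
\end{equation}

By \eqref{yS}, the quantity $y-3\tau$ increases strictly along characteristics while $y\le4\tau$. So a characteristic that lies in $\Sigma(t)$ had $0<y<3\tau$ at all earlier times. By \eqref{yS} and \eqref{factor}, it follows that $1/(2M)\le S\le2M$ on $\Sigma(t)$.

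Suppose that two points of $\Sigma(t)$ come from the same interval of $\Sigma(0)$. As long as the arc between the two characteristics lies in $\Sigma$, the function $y$ is convex in $U$ on it. It is then largest at an endpoint, where $y<3\tau$ before time $t$. By continuity the arc lies in $\Sigma$ up to time $t$. Thus $\Sigma(t)$ has at most $M$ components.

On each component $\tau\le y\le3\tau$, so by convexity $U$ varies there by at most $C(M)\tau^{1/2}$. On a component containing the minimum of $y$, it varies by at least $\tau^{1/2}/C(M)$, because $S\le2M$. Since $dx=y\,|dU|$, we conclude that
\[
\int_\Sigma|U_1|^3dx\le C(M)\tau^{-3/2},\qquad |U|_1^2\ge\tau^{-1/2}/C(M).
\]

It remains to recover \eqref{Mreg}. Up to the contributions of $h$, the time derivatives of $\int U_1^2$, $\int U_3^2$ and $\int U_4^2$ are
\[
-\int U_1^3,\qquad -7\int U_1U_3^2,\qquad -9\int U_1U_4^2+10\int U_3^3 .
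\]
The force adds $O(\nu\tau^{-1/2})|U|_k^2$, which by \eqref{factor} changes the Gronwall bounds below by at most a factor 2. We omit it. Now $-U_1\le1/\tau$ everywhere, $-U_1\le1/(3\tau)$ outside $\Sigma$, and $\int|U_3|^3\lesssim|U|_3^{5/2}|U|_4^{1/2}$. Therefore
\[
\frac d{dt}|U|_1^2\le\frac{|U|_1^2}{3\tau}+C(M)\tau^{-3/2},\qquad
\frac d{dt}|U|_3\le\frac{7|U|_3}{2\tau},\qquad
\frac d{dt}|U|_4^{3/2}\le\frac{27|U|_4^{3/2}}{4\tau}+C|U|_3^{5/2}.
\]
Integrating with \eqref{factor}, we obtain $|U|_1^2\le C(M)\tau^{-1/2}$ and $|U|_3\le C(M)\tau^{-7/2}$. The last source term is then at most $C(M)\tau^{-35/4}$, so $|U|_4^{3/2}\le C(M)\tau^{-31/4}$. This is \eqref{Mreg} with a constant depending only on $M$, and taking $M'$ larger closes the argument.
\end{proof}

\subsection{Two-mode data and stability}

\begin{proof}[Proof of Theorem~\ref{thm:shock}]
First take the exact two-mode datum. It corresponds to the datum $1+\eps z$ for \eqref{betaq}. In the time variable $s=4\eps t$, the function $U=I/(2\eps)$ starts from $\cos x$ plus a constant. This is $M$-regular for an absolute constant $M$, with $\tau(0)=1$, because $S=(1+2\cos^2x)/\sin^5x$ where $U_1<0$.

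As long as $\|w-1\|_\infty\le\kappa$, Proposition~\ref{prop:red} shows that $U$ satisfies the hypotheses of Proposition~\ref{prop:burgers} with $\nu\lesssim\eps+1/(q\eps)\le\eps_0$. Integrating the bound on $\Dt w$ along characteristics gives
\[
\|w-1\|_\infty\le\eps+\frac C\eps\int\big(\eps^2\tau^{-1/2}+q^{-1}\big)ds\le C'\eps_0\le\kappa/4
\]
for small $\eps_0$. So the conclusions of Proposition~\ref{prop:burgers} hold throughout the life of the solution. By \eqref{Mreg} and \eqref{red}, the solution persists while $\tau$ stays away from zero. It therefore ends exactly when $\tau$ vanishes, which happens for some $s\in[2/3,2]$. In the original variables, $1/6\le q\eps T\le1/2$ and $\|w\|_{H^1}\asymp\tau^{-1/4}\asymp(T-t)^{-1/4}$.

For the stability, fix $\eps$ and $q$, return to \eqref{beta}, and put $U=2I$. The force now satisfies the required bound with a fixed $\nu$, which need not be small. For the solution just constructed, $U(t)$ is $M$-regular for all $t$ close to $T$, with one constant $M=M(\eps,q)$. Choose $t_0<T$ so that $\tau(t_0)$ is very small in terms of $M$, $\nu$ and $\kappa$.

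For nearby initial data, $U(t_0)$ is $2M$-regular. Indeed, the perturbed set $\Sigma$ lies in slight enlargements of the original intervals. On these $1/(2M)\le S\le2M$, so by convexity $\Sigma$ meets each of them in at most one interval. Since $\nu\tau(t_0)^{1/16}$ is small, Proposition~\ref{prop:burgers} applies from time $t_0$. After that time, $\|w-1\|_\infty$ increases by $O(\tau(t_0)^{1/2})$ and so stays below $\kappa$. The perturbed solution therefore blows up by the time $t_0+2\tau(t_0)$, with the same rate.
\end{proof}

\section{Discussion and outlook}\label{sec:disc}

Theorems~\ref{thm:root} and~\ref{thm:shock} establish finite-time blow-up for the couplings \eqref{C} in the whole range $G\ge1/2$, which contains both values simulated in \cite{BE}. They also explain where the two behaviors come from. Short waves of frequency $n$ on a background $w$ travel with speed about $2\sigma|w|^2n^{\sigma-1}$. At $\sigma=1$ they all travel together, and the profile steepens. For $\sigma>1$ they disperse, except near a zero of $w$, and this is where our singularities form.

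Several questions remain open.
\begin{itemize}
\item For $0<G<1/2$ neither mechanism is available, and we do not know whether blow-up occurs.
\item The solutions of Theorem~\ref{thm:root} are selected by tuning finitely many parameters, and we do not claim that they are stable. The generic rate, if there is one, may differ from ours.
\item We have not treated data supported on the modes 0 and 1, which were used in the simulations. Theorem~\ref{thm:shock} concerns the modes 0 and $q$ with $q$ large.
\item The couplings $(n+m+1)^G$ and the truncated systems with $G>1/2$, also mentioned in \cite{BE}, are not covered. For the former, the analog of \eqref{Feq} is $u^2=\Lambda^{-G}T_{1/\bar u}(i\partial_tu)$. The two singular factors now multiply each other directly, which suggests logarithmic corrections to the rates.
\end{itemize}

\appendix
\section*{Appendix A: Local theory}

\begin{proof}[Proof of Proposition~\ref{prop:lwp}]
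Replace $\Pi$ in \eqref{W} by the projector $\Pi_n$ on the modes $0,\dots,n$. The resulting ODE is globally solvable, since it conserves $\|u\|_2$. The identities $i\Lambda^{-\sigma}w_{j+1}=\Pi_n\Nl_j$ and \eqref{energy} remain true. The estimates below are uniform in $n$ and also apply to smooth solutions of \eqref{W}.

Apply $\partial_x$ to the first identity and pair with $\partial_xw_j$. For $j=0$, since $\sigma\ge1$ and $L\ge|w|^2$, we get $\min|w|^2\,\|\partial_xw\|_2\le\|w_1\|_2$. For $j\ge1$, each monomial of $\partial_x\Nl_j-L\partial_xw_j$ has the derivative on a factor of lower index and contains $w_j$ at most once. Using $\|h\|_\infty^2\lesssim\|h\|_2\|h\|_{H^1}$ and induction, we obtain
\begin{equation}\tag{A.1}\label{A1}
\|w_j\|_{H^1}+\|w_j\|_\infty^2\le C\,(1+\|w_{j+1}\|_2),
\end{equation}
where $C$ depends only on $\min|w|$ and on $\|w_0\|_2,\dots,\|w_j\|_2$.

Suppose that $1/\min|w|$, $\|w_0\|_2$ and $\|w_1\|_2$ are bounded. By \eqref{A1}, $\mathcal E_2+C\asymp1+\|w_2\|_2^2$ and $|\dot{\mathcal E}_2|\lesssim(1+\|w_2\|_2)^{5/2}$. A bound on $\|w_2\|_2$ in turn controls the rates of change of the three quantities assumed bounded. So all four stay bounded on a time interval independent of $n$.

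Now let $k\ge3$ and suppose that $\|w_j\|_2$ is bounded for $j<k$. Then \eqref{A1} gives $\|M_k\|_2\lesssim1$ and $\|\partial_tM_k\|_2\lesssim1+\|w_k\|_2$. By \eqref{energy} and Gronwall's lemma, $\|w_k\|_2$ is bounded on the same interval. Thus all $w_j$ are bounded in $H^1$. For $s\ge2$, apply $\partial_x^s$ and pair with $\partial_x^sw_j$. By interpolation, the terms other than $L\partial_x^sw_j$ are sublinear in $\|w_j\|_{H^s}$. Induction on $s$, and then on $j$, bounds all spatial derivatives. Compactness gives existence, and the same bounds give the continuation criterion. The solution remains zero-free by the argument principle.

If $h=w-\widetilde w$ is the difference of two smooth solutions, then $\Nl(w)-\Nl(\widetilde w)=\bar Lh$, where $\bar L$ is the average of $L$ over the segment from $\widetilde w$ to $w$. We have $\bar L\ge|w|^2/6$ and $\langle\bar Lh,\partial_th\rangle=0$. Hence $\frac d{dt}\langle\bar Lh,h\rangle=\langle\bar L_th,h\rangle\lesssim\langle\bar Lh,h\rangle$. This gives uniqueness and, by interpolation with the bounds above, continuous dependence.
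\end{proof}

For \eqref{beta}, the usual argument for symmetric hyperbolic systems applies. The projectors disappear when paired with $\partial_x^sw$, $s\ge1$. The top-order term is $\langle L\partial_x^{s+1}w,\partial_x^sw\rangle=-\frac12\langle L_x\partial_x^sw,\partial_x^sw\rangle$, and likewise for $f$. Hence
\[
\frac d{dt}\|w\|_{H^s}^2\lesssim\|w\|_{W^{1,\infty}}^2\|w\|_{H^s}^2
\]
for all integers $s\ge2$, also for the Galerkin approximations. The same integration by parts controls the difference of two solutions in $L^2$. This yields the local theory used in section~\ref{sec:shock}.

\begin{thebibliography}{99}

\bibitem{Bourgain} J.~Bourgain, {\em Problems in Hamiltonian PDE's}, Geom. Funct. Anal., Special Volume (2000) 32.

\bibitem{CKSTT} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka and T.~Tao, {\em Transfer of energy to high frequencies in the cubic defocusing nonlinear Schr\"odinger equation}, Invent. Math. {\bf 181} (2010) 39.

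\bibitem{Chen} X.~Chen, {\em Infinite cascades for the defocusing cubic half-wave equation on the torus}, arXiv:2609.24930; {\em Infinite cascades for the defocusing cubic nonlinear Schr\"odinger equation on the square torus}, arXiv:2611.24906.

\bibitem{BMR} P.~Bizo\'n, M.~Maliborski and A.~Rostworowski, {\em Resonant dynamics and the instability of anti-de Sitter spacetime}, Phys. Rev. Lett. {\bf 115} (2015) 081103.

\bibitem{BR} P.~Bizo\'n and A.~Rostworowski, {\em On weakly turbulent instability of anti-de Sitter space}, Phys. Rev. Lett. {\bf 107} (2011) 031102.

\bibitem{GG} P.~G\'erard and S.~Grellier, {\em The cubic \Sz{} equation}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 43} (2010) 761; {\em The cubic \Sz{} equation and Hankel operators}, Ast\'erisque {\bf 389} (2017).

\bibitem{Xu} H.~Xu, {\em Large-time blowup for a perturbation of the cubic \Sz{} equation}, Anal. PDE {\bf 7} (2014) 717.

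\bibitem{BE} A.~Biasi and O.~Evnin, {\em Turbulent cascades in a truncation of the cubic \Sz{} equation and related systems}, Anal. PDE {\bf 15} (2022) 217, arXiv:2002.07785.

\bibitem{Biasi} A.~Biasi, {\em Exact solutions for a coherent phenomenon of condensation in conservative Hamiltonian systems}, arXiv:2401.15083.

\bibitem{BG} A.~Biasi and P.~G\'erard, {\em Energy cascades and condensation via coherent dynamics in Hamiltonian systems}, arXiv:2412.03663.

\bibitem{BCEI} A.~Biasi, B.~Cownden, O.~Evnin and A.~Iturbe Jabaloyes, {\em Coherent energy cascades in nonlinear disordered Hamiltonians}, arXiv:2609.36009.

\bibitem{CL} X.~Chen and E.~Lenzmann, {\em Finite-time blow-up for the Calogero--Sutherland derivative NLS on $\mathbb T$}, arXiv:2605.28789.

\bibitem{JO} I.-J.~Jeong and S.-J.~Oh, {\em Illposedness for dispersive equations: degenerate dispersion and Takeuchi--Mizohata condition}, arXiv:2308.15408.

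\bibitem{PTV} F.~Planchon, N.~Tzvetkov and N.~Visciglia, {\em On the growth of Sobolev norms for NLS on 2- and 3-dimensional manifolds}, Anal. PDE {\bf 10} (2017) 1123.

\bibitem{CMM} R.~C\^ote, Y.~Martel and F.~Merle, {\em Construction of multi-soliton solutions for the $L^2$-supercritical gKdV and NLS equations}, Rev. Mat. Iberoam. {\bf 27} (2011) 273.

\bibitem{RS} P.~Rapha\"el and R.~Schweyer, {\em Quantized slow blow-up dynamics for the corotational energy-critical harmonic heat flow}, Anal. PDE {\bf 7} (2014) 1713.

\bibitem{MRR} F.~Merle, P.~Rapha\"el and I.~Rodnianski, {\em Type II blow up for the energy supercritical NLS}, Camb. J. Math. {\bf 3} (2015) 439.

\bibitem{SW} J.-C.~Saut and Y.~Wang, {\em The wave breaking for Whitham-type equations revisited}, arXiv:2006.03803.

\bibitem{Yang} R.~Yang, {\em Shock formation for the Burgers--Hilbert equation}, arXiv:2006.05568.

\bibitem{OP} S.-J.~Oh and F.~Pasqualotto, {\em Gradient blow-up for dispersive and dissipative perturbations of the Burgers equation}, arXiv:2107.07172.

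\bibitem{BSV} T.~Buckmaster, S.~Shkoller and V.~Vicol, {\em Formation of shocks for 2D isentropic compressible Euler}, Comm. Pure Appl. Math. {\bf 75} (2022) 2069.

\end{thebibliography}
\end{document}
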